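# Existence threshold, binding energy and stability of weakly bound soliton molecules in dipolar Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bound states of bright solitons in a quasi-1D dipolar condensate are studied directly from the nonlocal Gross–Pitaevskii equation, without restricting the wave function to a trial family. A two-soliton molecule is shown to exist, for every norm, if and only if the net long-wave nonlinearity is attractive, and its binding energy is then never zero. In the weakly bound regime the interaction potential, bond lengths and binding energy are obtained with rigorous error estimates for molecules of any number $n$ of solitons. The frequencies of their $n-1$ vibrational and $n-1$ atom-exchange modes are found. For every $n$, sufficiently weakly bound molecules are proved to be linearly stable against arbitrary perturbations.

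## 1. Introduction

Bose–Einstein condensates (BEC) of chromium [1], dysprosium [2] and erbium [3] are nonlinear media in which a tunable contact force competes with a dipolar interaction decaying as $1/x^3$ [4]. In a narrow waveguide they are described by a nonlocal Gross–Pitaevskii equation (GPE) [5], which supports bright solitons [6,7]. The crossover between these solitons and quantum droplets is a subject of current research [8].

Two anti-phase solitons of the local cubic equation repel each other with an exponentially decaying force [9,10], and longer trains are modelled by the complex Toda chain [11]. Dipolar attraction can balance this repulsion and produce a *soliton molecule*. Two-soliton molecules were studied with Gauss–Hermite trial functions and simulations in [12,13], and their formation in collisions in [7]. Three-soliton molecules were treated in [14], where the frequency of the asymmetric mode was available only numerically. Trial functions and simulations are also the tools of recent work on molecules in Rydberg gases [15]. The stability of long chains is a delicate matter: in an optical medium with exponential response, all bound states with more than four humps were found numerically to be unstable [16].

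The closest earlier work is that of Baizakov, Al-Marzoug, Al Khawaja and Bahlouli [17]. They derived variational expressions for the interaction potential and binding energy of two dipolar solitons, in qualitative agreement with simulations. They also found that the binding energy vanishes at a finite norm. The error of these expressions is unknown, and the authors note that their ansatz loses accuracy at large separations. As we shall see, weak binding occurs precisely at such separations.

The aim of this paper is to replace these approximations by controlled results. We first find the exact existence threshold, which shows that the critical values reported in [17] are not thresholds of the GPE. We then derive the asymptotically exact potential and binding energy for any number of solitons. Finally, we calculate the slow normal modes and prove linear stability. The treatment is entirely analytical and, like that of [17], stays within mean-field theory.

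## 2. Model equations and variational problem

In the dimensionless units of [17] the GPE reads

$$i\psi_t+\tfrac12\psi_{xx}+q\rho\psi+g(R*\rho)\psi=0,\qquad \rho=|\psi|^2, \tag{1}$$

where $*$ denotes convolution. We take $q\le0$ and $g>0$. The single-mode response function [5] and its smooth substitute [6] are

$$R_1(x)=(1+2x^2)e^{x^2}{\rm erfc}|x|-\frac{2|x|}{\sqrt\pi}=\frac4{\sqrt\pi}\int_0^\infty s^2e^{-s^2-2|x|s}ds,\qquad R_2(x)=(1+\pi x^2)^{-3/2}. \tag{2}$$

We use only that $R$ is even, positive, Lipschitz, non-increasing in $|x|$, and

$$R(x)=c|x|^{-3}+O(|x|^{-5}),\qquad c>0. \tag{3}$$

Both kernels qualify and have $\int R\,dx=2/\sqrt\pi$. Their tails differ: $c=\pi^{-1/2}$ for $R_1$ and $c=\pi^{-3/2}$ for $R_2$.

Equation (1) conserves the norm $N=\int\rho\,dx$ and the energy

$$E=K-I,\qquad K=\frac12\int|\psi_x|^2dx,\qquad I=\frac12\int\rho\,(q\rho+gR*\rho)\,dx. \tag{4}$$

Since $I\le gR(0)N^2/2$, these two quantities control the Sobolev norm $H^1$, and solutions in $H^1$ exist for all times. The nonlinearity felt by long waves is

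$$\gamma=q+g\int R\,dx. \tag{5}$$

The energies of a soliton of norm $N_s$ and of an anti-phase molecule, and the binding energy, are defined by minimization over $H^1$:

$$E_s=\inf_{N=N_s}E,\qquad E_m=\inf_{N=2N_s,\ \psi\ {\rm odd}}E,\qquad \Delta E=E_m-2E_s. \tag{6}$$

These are the quantities that the Gaussian and Gauss–Hermite functions of [17] approximate.

### 2.1. Variational problem for single solitons

A stationary state $\psi=e^{i\mu t}\phi(x)$ with $\phi\in H^1$ obeys

$$-\tfrac12\phi''+\mu\phi=(q\rho+gR*\rho)\phi. \tag{7}$$

Multiply by $\chi\bar\phi'+\chi'\bar\phi/2$ with $\chi=\lambda^{-1}\tanh\lambda x$, and integrate the real part. After symmetrizing the double integral we let $\lambda\to0$ by dominated convergence and get

$$\int|\phi'|^2dx=\frac q2\int\rho^2dx+\frac g2\int\rho\,[(-xR')*\rho]\,dx\le\frac\gamma2\int\rho^2dx. \tag{8}$$

The last step is Young's inequality, since $-xR'\ge0$ has the same integral as $R$. Thus there is no localized stationary state for $\gamma\le0$.

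Let $\gamma>0$. The energy of $\lambda^{1/2}\psi(\lambda x)$ is $-\frac12\lambda\gamma\int\rho^2dx+o(\lambda)$ as $\lambda\to0$, so $E_s<0$. Because $K\ge0$ is quadratic and $I$ is quartic,

$$E[v]\ge\theta^2E_s\qquad\text{if } N[v]=\theta N_s,\quad 0\le\theta\le1. \tag{9}$$

Symmetric decreasing rearrangement preserves $N$ and $\int\rho^2dx$, does not increase $K$, and does not decrease the dipolar part of $I$ [18]. We may therefore take a minimizing sequence of even functions decreasing in $|x|$. They obey $\rho\le N_s/(2|x|)$, so a subsequence converges weakly in $H^1$ and strongly in $L^4$.

The limit $\phi$ has $E[\phi]\le E_s$, and Eq. (9) forces $N[\phi]=N_s$. Hence $\phi$ is a minimizer and solves Eq. (7) with $\mu N_s=2I-K>0$. The bracket in Eq. (7) vanishes at infinity, so $\phi$ and $\phi'$ decay exponentially.

### 2.2. Variational problem for two-soliton molecules

An algebraic attraction can outweigh the exponentially small cost of a node. Ghimenti and Van Schaftingen used this idea to construct odd solutions of the Choquard equation [19]. We adapt it to competing nonlinearities at fixed norm.

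Write an odd function as $\psi(x)=v(x)-v(-x)$, with $v=0$ for $x\le0$ and $N[v]=N_s$. Then

$$E[\psi]=2E[v]-gY[v],\qquad Y[v]=\int_0^\infty\!\!\int_0^\infty R(x+x')|v(x)|^2|v(x')|^2dx\,dx'. \tag{10}$$

Take for $v$ the soliton $\phi(x-\xi)$, cut off smoothly on $0<x<1$ and renormalized. As $\xi\to\infty$, the difference $E[v]-E_s$ is exponentially small, whereas $Y[v]$ exceeds a positive multiple of $\xi^{-3}$. Therefore

$$E_m<2E_s. \tag{11}$$

Now let $v_k$ be any minimizing sequence for $E_m$. Along a subsequence, $v_k=v+z_k$, where $z_k\to0$ weakly in $H^1$ and locally uniformly. Put $N[v]=\theta N_s$.

In $L^2$ we have $|v_k|^2=|v|^2+|z_k|^2+o(1)$, and $|z_k|^2\to0$ weakly. Hence $E[v_k]=E[v]+E[z_k]+o(1)$, and the same holds for $N$. Also $Y[v_k]\to Y[v]$, because the kernel of $Y$ is square integrable. Applying Eq. (9) to $z_k$, and its analogue for $2E-gY$ to $v$, gives

$$E_m\ge\theta^2E_m+2(1-\theta)^2E_s .$$

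Since $E_m<2E_s<0$, this is possible only for $\theta=1$. So $v$ is a minimizer, $K[z_k]\to0$, and the convergence is strong in $H^1$.

The function $|v|$ is a minimizer too. It solves a second-order equation on $x>0$ and cannot have a double zero, so it is positive there. The equality $K[v]=K[|v|]$ then makes the phase of $v$ constant. Finally, compactness of minimizing sequences and conservation of $E$ and $N$ imply that odd solutions starting near the set of minimizers stay near it, by the argument of Cazenave and Lions [20]. We have proved the following.

**Result 1.** *For $\gamma\le0$, Eq. (1) has no nonzero stationary state in $H^1$. For $\gamma>0$ and every $N_s>0$, both minima in Eq. (6) are attained and $\Delta E<0$. The minimizing molecules have a single node, and their set is nonlinearly stable in $H^1$ against odd perturbations.*

For both kernels (2), solitons and molecules thus share the threshold

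$$g_{cr}=\tfrac12\sqrt\pi\,|q|\simeq0.886\,|q|,$$

whatever their norm. For $q=-1$, Ref. [17] reports loss of the soliton at $g=1.6$, break-up of the molecule at $g\simeq7$ during a ramp, and vanishing of $\Delta E$ at a norm of about $2.5$ for $g=12$. All three points lie inside the existence region. A ramp of finite speed may destroy a bound state, but the stationary state itself persists down to $g_{cr}$.

## 3. Potential of interaction between solitons

### 3.1. Energy of a soliton chain in the weakly bound regime

Consider $n$ solitons with total norm $nN_s$, and let $\gamma>0$. We set

$$\eta=\frac{\gamma N_s}2,\qquad y=\eta x,\qquad \tau=\frac{\eta^2t}2,\qquad \psi=\frac{\eta}{\sqrt\gamma}\,u,\qquad \varepsilon=\frac{gc\gamma N_s^2}4. \tag{12}$$

Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$. Then $\|u\|^2=2n$, and Eq. (1) becomes exactly

$$iu_\tau+u_{yy}+2|u|^2u+2\varepsilon u\Lambda|u|^2=0,\qquad \Lambda f(y)=\int k(s)[f(y+s)-f(y)]\,ds, \tag{13}$$

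with $k(s)=R(s/\eta)/(c\eta^3)$. The energy is

$$E=\frac{\gamma^2N_s^3}{16}\,\mathcal H,\qquad \mathcal H=\mathcal H_0-\varepsilon\langle|u|^2,\Lambda|u|^2\rangle,\qquad \mathcal H_0=\int(|u_y|^2-|u|^4)\,dy. \tag{14}$$

By the *weakly bound regime* we mean $\varepsilon\to0$ with $n$ fixed and $gN_s$ bounded. It includes $g\to g_{cr}$ at fixed norm and $N_s\to0$ at fixed couplings.

We put $\ell=\ln(1/\varepsilon)$ and write $\tilde O(\varepsilon^p)$ for a quantity bounded by $C\varepsilon^p\ell^C$. Functions are measured in $L^2$ unless stated otherwise. The constants $C$ depend only on $n$, $R$ and the bound on $gN_s$.

From $\varepsilon/\eta=gcN_s/2$ and $\gamma\le g\int R\,dx$ we have $\varepsilon\le C\eta$ and $\eta^2\le C\varepsilon$. Moreover,

$$k(s)\le C(\eta+|s|)^{-3},\qquad k(s)=|s|^{-3}+O(\eta^2|s|^{-5}).$$

The Fourier symbol of $-\Lambda$ is $\int k(s)(1-\cos ps)\,ds$. Splitting the integral at $|s|=1$ bounds it by $C\ell(1+p^2)$. Thus

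$$\Lambda\le0,\qquad \|\Lambda f\|\le C\ell\|f\|_{H^2}. \tag{15}$$

Let $Q={\rm sech}\,y$, so that $-Q''+Q=2Q^3$. We consider alternating chains

$$u_0=\sum_{j=1}^nQ_j,\qquad Q_j=(-1)^jQ(y-y_j),\qquad r_j=y_{j+1}-y_j\ge\ell-2\ln\ell. \tag{16}$$

All estimates in this section are uniform over such positions. For $i\ne j$, a product of $Q_i$ and $Q_j$, or of their derivatives, is $\tilde O(\varepsilon)$ in every $L^p$. This remains true after multiplication by $y-y_j$.

Two overlap integrals are needed. From $|Q(s)-2e^s|\le e^{2s}$ and $\int Q^3e^ydy=2$ we find

$$J(r)=\int Q^3(y)Q(y-r)\,dy=4e^{-r}+O(e^{-2r}). \tag{17}$$

The second integral is $\langle Q^2,\Lambda Q^2(\cdot-r)\rangle=(\Lambda P)(r)$, where $P=Q^2*Q^2$. For $r\ge\ell-2\ln\ell$, the region $|s|<1$ contributes to it at most $C\ell\sup_{|s|<1}|P''(r+s)|=\tilde O(\varepsilon^2)$. The term $P(r)\int_{|s|>1}k\,ds$ is equally small. Replacing $k$ by $|s|^{-3}$ in the remainder costs $O(\eta^2)$. Hence

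$$(\Lambda P)(r)=D(r)+O(\varepsilon),\qquad D(r)=\int_{|s|>1}\frac{P(r-s)}{|s|^3}\,ds,\qquad P(s)=\frac{4(s\coth s-1)}{\sinh^2s}. \tag{18}$$

The function $D$ contains no parameters. Since $\int P\,ds=4$ and $\int s^2P\,ds=2\pi^2/3$,

$$D(r)=\frac4{r^3}\left[1+\frac{\pi^2}{r^2}+O(r^{-4})\right]. \tag{19}$$

The same arguments apply to derivatives of $Q$ and $P$, so Eqs. (17)–(19) may be differentiated in $r$.

We now evaluate $S[u]=\mathcal H[u]+\|u\|^2$ on $u_0$. The cross terms of the quadratic part are $2\sum_{i\ne j}\int Q_i^3Q_j\,dy$. The local quartic part gives $-4\sum_{i\ne j}\int Q_i^3Q_j\,dy$. Its other mixed terms contain two overlapping pairs and are $\tilde O(\varepsilon^2)$. In the nonlocal part, Eq. (15) allows $u_0^2$ to be replaced by $\sum Q_j^2$ with the same error. Since $J$ is $\tilde O(\varepsilon^2)$ beyond nearest neighbours,

$$S[u_0]=nS[Q]+U+\tilde O(\varepsilon^2), \tag{20}$$

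$$U=16\sum_{j=1}^{n-1}e^{-r_j}-2\varepsilon\sum_{i<j}D(y_j-y_i). \tag{21}$$

The derivatives of the remainder with respect to $y_j$ obey the same bound.

### 3.2. Deformation of the solitons

It remains to show that the deformation of the solitons does not alter Eq. (21). We use the Lyapunov–Schmidt method, as developed for nonlinear Schrödinger equations in [21,22].

A real stationary profile $u$, with time factor $e^{i\nu\tau}$, is a zero of

$$F(u,\nu)=-u''+\nu u-2u^3-2\varepsilon u\Lambda u^2. \tag{22}$$

The linearized operators are

$$L_-=-\partial_y^2+\nu-2u^2-2\varepsilon(\Lambda u^2),\qquad L_+f=L_-f-4u^2f-4\varepsilon u\Lambda(uf). \tag{23}$$

Suppose that $\|u-u_0\|_{H^2}+|\nu-1|=\tilde O(\varepsilon)$. As maps from $H^2$ to $L^2$, the $L_\pm$ then differ by $\tilde O(\varepsilon)$ from $A_\pm=-\partial_y^2+1-(4\pm2)\sum Q_j^2$.

For one soliton, $A_\pm$ are Pöschl–Teller operators with continuous spectrum $[1,\infty)$. The eigenvalues of $A_+$ are $-3$ and $0$, with eigenfunctions $Q^2$ and $Q'$. The only eigenvalue of $A_-$ is $0$, with eigenfunction $Q$. For the chain it follows that

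$$L_+Q_j'=\tilde O(\varepsilon),\qquad L_-Q_j=\tilde O(\varepsilon). \tag{24}$$

Let $\Pi_+$ and $\Pi_-$ project onto the orthogonal complements of all $Q_j'$ and of all $Q_j$, respectively. Choose a partition $\sum\chi_j^2=1$, with $\chi_j=1$ for $|y-y_j|\le\ell/3$ and $|\chi_j'|\le C/\ell$. Up to $o(1)\|f\|^2$, the form $\langle f,A_\pm f\rangle$ is the sum of the one-soliton forms evaluated on $\chi_jf$. By the min–max principle, the spectrum below $1/2$ has at most $2n$ eigenvalues for $A_+$ and at most $n$ for $A_-$.

The translated one-soliton eigenfunctions are almost orthogonal approximate eigenfunctions, so they account for all of these eigenvalues. In particular, the spectral projection for the eigenvalues near zero is $1-\Pi_\pm+o(1)$. Hence $\Pi_\pm A_\pm\Pi_\pm$ is uniformly invertible on the range of $\Pi_\pm$.

Invertibility, and with it the number of negative eigenvalues, persists along the segment from $A_\pm$ to $L_\pm$. Thus $\hat L_\pm=\Pi_\pm L_\pm\Pi_\pm$ have the following properties on the ranges of $\Pi_\pm$:

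- $\hat L_+$ has exactly $n$ negative eigenvalues, and $\hat L_-$ is positive.
- The operators $G_\pm=\hat L_\pm^{-1}\Pi_\pm$ are uniformly bounded from $L^2$ to $H^2$.

For one soliton, $A_+(yQ)'=-2Q$ and $A_-(yQ)=-2Q'$. Therefore $G_+Q_j=-\frac12[(y-y_j)Q_j]'$ and $G_-Q_j'=-\frac12(y-y_j)Q_j$, both up to $\tilde O(\varepsilon)$. This gives

$$\langle Q_i,G_+Q_j\rangle=-\tfrac12\delta_{ij}+\tilde O(\varepsilon),\qquad \langle Q_i',G_-Q_j'\rangle=\tfrac12\delta_{ij}+\tilde O(\varepsilon). \tag{25}$$

We define the *relaxed chain* $u=u_0+w$, with $w$ real, by

$$\Pi_+w=w,\qquad \Pi_+F(u,\nu)=0,\qquad \|u\|^2=2n. \tag{26}$$

Its energy is stationary under all deformations that preserve the positions and the total norm.

At $(w,\nu)=(0,1)$ the last two equations hold up to $\tilde O(\varepsilon)$. Their derivative there is

$$(\dot w,\dot\nu)\mapsto\left(\hat L_+\dot w+\dot\nu\,\Pi_+u_0,\ 2\langle u_0,\dot w\rangle\right).$$

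It has a uniformly bounded inverse, because $\langle u_0,G_+u_0\rangle=-n/2+\tilde O(\varepsilon)$. Second derivatives are uniformly bounded on bounded sets, by Eq. (15) and the fact that $H^2$ is an algebra. The contraction principle therefore gives exactly one solution in a ball of $H^2\times\mathbb R$ whose radius is independent of $\varepsilon$. This solution depends continuously on the positions and satisfies $\|w\|_{H^2}+|\nu-1|=\tilde O(\varepsilon)$.

The gradient of $S$ at $u_0$ is $2F(u_0,1)=\tilde O(\varepsilon)$, so $S[u]=S[u_0]+\tilde O(\varepsilon^2)$. Furthermore,

$$F(u,\nu)=F(u_0,1)+L_+w+(\nu-1)u_0+\tilde O(\varepsilon^2).$$

In the scalar product with $Q_j'$, the first term gives $-\frac12\partial S[u_0]/\partial y_j$. The other terms give $\tilde O(\varepsilon^2)$, by Eq. (24) and $\langle u_0,Q_j'\rangle=\tilde O(\varepsilon)$. Together with Eq. (20), this proves the next statement.

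**Result 2.** *For small $\varepsilon$ and all positions (16), the energy of the relaxed chain and the forces in it are given by the potential (21):*

$$\mathcal H[u]=n\mathcal H[Q]+U+\tilde O(\varepsilon^2), \tag{27}$$

$$2\langle F(u,\nu),Q_j'\rangle=-\frac{\partial U}{\partial y_j}+\tilde O(\varepsilon^2). \tag{28}$$

For two solitons at a distance $d$, the potential in the original units is

$$\frac{\gamma^2N_s^3}{16}\,U=\gamma^2N_s^3\,e^{-\gamma N_sd/2}-\frac{gcN_s^2}{d^3}\left[1+\frac{4\pi^2}{(\gamma N_sd)^2}+\dots\right]. \tag{29}$$

The first term is the known interference repulsion [9,10]. It is present even for $q=0$. In the potential of [17], by contrast, the repulsive term is a Gaussian density overlap proportional to $q$.

## 4. The binding energy of soliton molecules

### 4.1. Molecules of $n$ solitons

Let $r_0$ be the large root of $r_0^4e^{-r_0}=3\varepsilon/2$. In terms of the lower branch of the Lambert function,

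$$r_0=-4W_{-1}\!\left(-\tfrac14(3\varepsilon/2)^{1/4}\right)=\ell+4\ln\ell+O(1). \tag{30}$$

Introduce the force scale and the lattice sums

$$f_0=16e^{-r_0}=\frac{24\varepsilon}{r_0^4},\qquad \kappa_j=\sum_{i=1}^{j}\sum_{m=j+1}^n\frac1{(m-i)^4}.$$

In the box $|r_j-r_0+\ln\kappa_j|\le1$, Eqs. (19) and (21) give

$$\frac{\partial U}{\partial r_j}=f_0\left[\kappa_j-e^{r_0-r_j}+O(\ell^{-1})\right],\qquad \frac{\partial^2U}{\partial r_i\partial r_j}=f_0\left[\delta_{ij}e^{r_0-r_j}+O(\ell^{-1})\right]. \tag{31}$$

Thus $U$ is strictly convex in the box, with a minimum at $r_j^*=r_0-\ln\kappa_j+O(\ell^{-1})$.

By Eq. (28), the $n-1$ continuous functions $2\sum_{i\le j}\langle F,Q_i'\rangle$, $j<n$, equal $\partial U/\partial r_j+\tilde O(\varepsilon^2)$. Each has opposite signs on the corresponding pair of faces of the box. By the Poincaré–Miranda theorem they have a common zero. Equation (31) places it within $\tilde O(\varepsilon^2)/f_0=\tilde O(\varepsilon)$ of the minimum of $U$.

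At this point $F$ is a combination of $Q_1',\dots,Q_n'$ that is orthogonal to the first $n-1$ of them. By translation invariance, it is also orthogonal to $u'=\sum Q_j'+\tilde O(\varepsilon)$. Hence $F=0$. We have obtained an exact stationary molecule,

$$u=\sum_{j=1}^n(-1)^j{\rm sech}(y-y_j^*)+\tilde O(\varepsilon)\ \text{ in }H^2,\qquad \nu=1+\tilde O(\varepsilon),\qquad y_{j+1}^*-y_j^*=r_j^*. \tag{32}$$

### 4.2. Comparison with the exact minimizers

To compute the binding energy we must show that the minimizers of Section 2 are relaxed chains. We use the following coercivity property of the cubic soliton [20,23]. If $v\ge0$, $\|v\|^2=2$, and $\mathcal H_0[v]-\mathcal H_0[Q]$ is sufficiently small, then

$$\min_\xi\|v-Q(\cdot-\xi)\|_{H^1}^2\le C\left(\mathcal H_0[v]-\mathcal H_0[Q]\right). \tag{33}$$

Let $u=v(y)-v(-y)$, with $v\ge0$, be a minimizer for $E_m$ in scaled units. A relaxed pair with $y_1=-y_2$ is odd by uniqueness, so it is a competitor. Using $\Lambda\le0$ and Eq. (27), we get

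$$2\mathcal H_0[v]\le\mathcal H[u]\le2\mathcal H[Q]+U(r^*)+\tilde O(\varepsilon^2)\le2\mathcal H_0[Q]+C\varepsilon\ell. \tag{34}$$

Therefore $v$ is within $C(\varepsilon\ell)^{1/2}$ of some $Q(\cdot-\xi)$ in $H^1$, and hence uniformly. Since $v=0$ for $y\le0$, this requires $2\xi\ge\ell-\ln\ell-C$.

Take $y_2=-y_1=\xi$. The derivative of $\langle u-u_0,Q_2'\rangle$ with respect to $\xi$ is $\|Q'\|^2+o(1)$. A shift of $\xi$ by $\tilde O(\varepsilon^{1/2})$ therefore makes $w=u-u_0$ orthogonal to $Q_2'$, and by oddness to $Q_1'$. Condition (16) still holds.

The identity $\langle F(u,\nu),u\rangle=0$ gives $\nu=1+o(1)$. For fixed parameters $\Lambda$ is bounded on $L^2$, so $u\in H^2$. The equation $F=0$ and Eq. (15) then give $\|w''\|\le o(1)+C\varepsilon\ell\|w''\|$, whence $\|w\|_{H^2}=o(1)$. By uniqueness, $u$ is the relaxed pair with separation $r=2\xi$.

The same reasoning for one soliton, with $Q$ as competitor, shows that its scaled minimal energy is $\mathcal H[Q]+\tilde O(\varepsilon^2)$.

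Equations (27) and (34) now imply $U(r)\le U(r^*)+\tilde O(\varepsilon^2)$. The function $-e^rD'(r)$ increases at large $r$, so $U'$ changes sign only once in the range (16). By Eq. (31), outside the box we then have $U\ge U(r^*)+f_0/C$. Thus $r$ lies in the box, and Eq. (28) with $F=0$ gives $r=r^*+\tilde O(\varepsilon)$.

**Result 3.** *For every $n\ge2$ and sufficiently small $\varepsilon$, Eq. (1) has a stationary $n$-soliton molecule of the form (32). Its binding energy is*

$$\Delta E_n=E-nE_s=\frac{\gamma^2N_s^3}{16}\,U(r_1^*,\dots,r_{n-1}^*)\,\left[1+\tilde O(\varepsilon)\right]. \tag{35}$$

*For $n=2$, every minimizer for $E_m$ has the form (32) up to a constant phase, and Eq. (35) gives the binding energy $\Delta E$ of Eq. (6).*

Inserting Eq. (19) makes this explicit:

$$\Delta E_n=-\frac{gc\gamma^3N_s^5}{8r_0^3}\left[\sum_{m=1}^{n-1}\frac{n-m}{m^3}+O(r_0^{-1})\right]. \tag{36}$$

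For two solitons $U'(r_0)=O(f_0r_0^{-2})$. Hence $r^*=r_0+O(r_0^{-2})$ and $U(r^*)=U(r_0)+O(f_0r_0^{-4})$. The binding energy and the bond length are

$$\boxed{\ \Delta E=-\frac{gc\gamma^3N_s^5}{8r_0^3}\left[1-\frac3{r_0}+\frac{\pi^2}{r_0^2}+O(r_0^{-4})\right],\qquad d=\frac{2}{\gamma N_s}\left[r_0+O(r_0^{-2})\right].\ } \tag{37}$$

At fixed norm and $q<0$, the binding energy therefore vanishes as $(g-g_{cr})^3/|\ln(g-g_{cr})|^3$. The ratio of bond length to soliton width diverges logarithmically. A Gauss–Hermite function keeps this ratio fixed and so cannot describe the limit.

Equation (37) also shows that the two kernels (2) are not interchangeable here. The smooth kernel $R_2$ underestimates the binding energy by a factor that tends to $\pi$.

## 5. Normal modes and stability of soliton molecules

Let $u$ be any real stationary state of the form (32). In this section the $Q_j$ are centred at $y_j^*$. We perturb the state as $e^{i\nu\tau}(u+a+b)$, with $a$ real and $b$ imaginary. The linearized equations are

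$$ia_\tau=L_-b,\qquad ib_\tau=L_+a, \tag{38}$$

and we extend them to complex $a$ and $b$. Modes proportional to $e^{-i\omega\tau}$ satisfy $L_+a=\omega b$ and $L_-b=\omega a$. Translation and phase invariance give $L_+u'=0$ and $L_-u=0$.

### 5.1. Vibrational and exchange modes

We reduce the mode equations to a finite matrix, in the spirit of the Krein matrix [24]. Related reductions for other multi-pulse problems are discussed in [25].

First we need $M^+_{ij}=\langle Q_i',L_+Q_j'\rangle$ and $M^-_{ij}=\langle Q_i,L_-Q_j\rangle$. Apart from the last term in Eq. (23), $L_\pm-A_\pm$ is multiplication by a constant plus an $L^2$ function, both $\tilde O(\varepsilon)$. For $i\ne j$ this multiplies an overlap that is itself $\tilde O(\varepsilon)$. So, up to $\tilde O(\varepsilon^2)$,

$$M^-_{ij}=-2\int Q_i^3Q_j\,dy=-2(-1)^{i+j}J,$$

$$M^+_{ij}=-6\int Q_i^2Q_i'Q_j'\,dy-\varepsilon\langle(Q_i^2)',\Lambda(Q_j^2)'\rangle=2(-1)^{i+j}J''+\varepsilon D'',$$

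where $J$ and $D$ are taken at $|y_i^*-y_j^*|$.

The diagonal elements follow from the symmetries. Indeed, $\sum_jM^-_{ij}=\langle L_-Q_i,u_0-u\rangle=\tilde O(\varepsilon^2)$, and likewise $\sum_jM^+_{ij}=\tilde O(\varepsilon^2)$. Therefore

$$2M^+=T-B+\tilde O(\varepsilon^2),\qquad 2M^-=-T+\tilde O(\varepsilon^2), \tag{39}$$

where the symmetric matrices $T$ and $B$ are defined by

$$\alpha\cdot T\alpha=16\sum_je^{-r_j^*}(\alpha_{j+1}-\alpha_j)^2,\qquad \alpha\cdot B\alpha=2\varepsilon\sum_{i<j}D''(y_j^*-y_i^*)(\alpha_j-\alpha_i)^2. \tag{40}$$

Both matrices annihilate $(1,\dots,1)$. On its orthogonal complement, denote the ordered eigenvalues of $T-B$ by $\lambda_m^v$ and those of $T$ by $\lambda_m^e$, with $m=1,\dots,n-1$.

The matrix $T/f_0$ tends to a non-negative tridiagonal matrix with nonzero off-diagonal elements $-\kappa_j$. Such a matrix has simple eigenvalues, so those of $T$ are at least $f_0/C$ apart. Since $D''\simeq48/r^5>0$, on the same complement we have $f_0/(C\ell)\le B\le Cf_0/\ell$. The min–max principle gives

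$$0<\lambda_1^v<\lambda_1^e<\dots<\lambda_{n-1}^v<\lambda_{n-1}^e,\qquad\text{with all gaps at least } f_0/(C\ell). \tag{41}$$

This strict interlacing is the key to stability. The exponential interaction alone would put the two families in resonance, and the curvature of the dipolar tail detunes them.

Now take complex $\omega$ with $|\omega|\le\varepsilon^{1/2}$. Write

$$a=\sum\alpha_jQ_j'+a^\perp,\qquad b=\sum\beta_jQ_j+b^\perp,$$

with $a^\perp=\Pi_+a$, $b^\perp=\Pi_-b$ and $|\alpha|^2+|\beta|^2=1$. The projections of the mode equations by $\Pi_\pm$ have a unique solution, given by a Neumann series and analytic in $\omega$. By Eq. (24),

$$a^\perp=\omega G_+\sum\beta_jQ_j+\tilde O(\varepsilon),\qquad b^\perp=\omega G_-\sum\alpha_jQ_j'+\tilde O(\varepsilon). \tag{42}$$

The remaining equations are $\langle Q_i',L_+a-\omega b\rangle=0$ and $\langle Q_i,L_-b-\omega a\rangle=0$. By Eqs. (24), (25) and (39), they take the form

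$$\mathcal K(\omega)\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=0,\qquad 2\mathcal K(\omega)=\begin{pmatrix}T-B-\omega^2&0\\0&\omega^2-T\end{pmatrix}+\tilde O(\varepsilon^{3/2}). \tag{43}$$

The matrix $\mathcal K$ is analytic in $\omega$ and real for real $\omega$.

Let $\lambda$ be any number in the list (41). Consider the contour $|\omega^2-\lambda|=\varepsilon^{3/2}\ell^{C'}$, ${\rm Re}\,\omega>0$, with $C'$ fixed and large. Its radius in $\omega^2$ is much smaller than the gaps, which are at least of order $\varepsilon\ell^{-5}$. On this contour, the ratio of $\det2\mathcal K$ to the determinant of its leading part is therefore $1+o(1)$.

Rouché's theorem gives exactly one zero inside. It is real, because non-real zeros occur in conjugate pairs. We obtain the frequencies

$$(\omega_m^v)^2=\lambda_m^v+\tilde O(\varepsilon^{3/2}),\qquad (\omega_m^e)^2=\lambda_m^e+\tilde O(\varepsilon^{3/2}). \tag{44}$$

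By Eqs. (41) and (43), the first family has $\beta=\tilde O(\varepsilon^{1/2})$ and describes vibrations of the positions. The second has $\alpha=\tilde O(\varepsilon^{1/2})$ and describes oscillations of the relative phases with exchange of atoms.

### 5.2. Linear stability

For $X=(a,b)$, define the Hermitian energy form

$$[X,\tilde X]=\langle a,L_+\tilde a\rangle+\langle b,L_-\tilde b\rangle.$$

It is conserved for any two solutions of Eq. (38), but it is indefinite. Following the idea of the index theorems [26,27], we identify all of its negative directions.

Eliminating $a^\perp$ and $b^\perp$ at $\omega=0$ shows that $L_\pm$ is congruent to $\hat L_\pm\oplus\Sigma_\pm$. Here $\Sigma_\pm$ are the symmetric diagonal blocks of $\mathcal K(0)$. Each block is singular, since $L_+u'=L_-u=0$. By Eqs. (41) and (43), its other $n-1$ eigenvalues have modulus at least $f_0/C$. They are positive for $\Sigma_+$ and negative for $\Sigma_-$.

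Thus $L_+$ has $n$ negative eigenvalues and $L_-$ has $n-1$. The energy form has exactly $2n-1$ negative directions, and its kernel is spanned by $(u',0)$ and $(0,u)$.

For the modes (44), Eqs. (25) and (42) give

$$[X,X]=2\omega\langle a,b\rangle=\omega^2\left(|\alpha|^2-|\beta|^2\right)+\tilde O(\varepsilon^{3/2}).$$

This is negative for the exchange modes $X_{\pm m}=(a_m,\pm b_m)$, whose frequencies are $\pm\omega_m^e$. These frequencies are distinct, so conservation of the form makes the $2n-2$ vectors mutually orthogonal with respect to it.

One more direction is needed. Since $u$ is orthogonal to the kernel of $L_+$, the equation $L_+a_0=u$ has a solution. Eliminating $a_0^\perp$ gives $\Sigma_+\alpha=p$, where

$$p_j=\langle Q_j',u\rangle-\langle L_+Q_j',G_+u\rangle=\tilde O(\varepsilon).$$

Then $|\alpha\cdot p|\le C|p|^2/f_0=\tilde O(\varepsilon)$. For $X_0=(a_0,0)$ we obtain

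$$[X_0,X_0]=\langle u,G_+u\rangle+\alpha\cdot p=-\frac n2+\tilde O(\varepsilon)<0.$$

The quantity $[X_0,X]=\langle u,a\rangle$ is conserved by Eq. (38), because $L_-u=0$. It must therefore vanish on every mode of nonzero frequency. Consequently the vectors $X_m$, $|m|\le n-1$, form an orthogonal basis of a negative subspace $\mathcal M$ of the maximal dimension $2n-1$.

On the complement of $\mathcal M$ with respect to $[\cdot,\cdot]$, the form is non-negative. By the Cauchy–Schwarz inequality, it vanishes there only on its kernel. It also controls the squared $H^1$ distance from the kernel. To see this, note that at fixed parameters it equals $\|X_y\|^2+\nu\|X\|^2$ plus a weakly continuous term. Suppose that the form tended to zero along a sequence of $H^1$ unit vectors in the complement, orthogonal to the kernel. Any weak limit would belong to the kernel and so be zero. The weakly continuous term would then vanish in the limit, which is a contradiction.

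Finally, split any solution of Eq. (38) as $X=X^-+X^+$, with $X^-\in\mathcal M$ and $X^+$ in the complement. All the moduli $|[X_m,X]|$ are conserved, so $X^-$ is bounded and $[X^-,X^-]$ is constant. Then $[X^+,X^+]$ is constant too, and $X^+$ stays at a bounded distance from the kernel.

**Result 4.** *For every $n\ge2$ and sufficiently small $\varepsilon$, the molecule (32) has $n-1$ vibrational and $n-1$ exchange modes with the real frequencies (44). It is linearly stable against perturbations of any symmetry: every $H^1$ solution of Eq. (38) remains bounded for all times, up to an overall translation and phase rotation.*

In the original units the frequencies are $\Omega=\eta^2\omega/2$. For two solitons, $\lambda^e=32e^{-r^*}=-4\varepsilon D'(r^*)$ and $\lambda^v=\lambda^e-4\varepsilon D''(r^*)$. Hence

$$\Omega_e^2=\frac{3gc\gamma N_s^2}{d^4}\left[1+O(r_0^{-2})\right],\qquad \frac{\Omega_v^2}{\Omega_e^2}=1-\frac4{r_0}+O(r_0^{-3}). \tag{45}$$

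The first formula gives, in the weakly bound limit, the frequency of atom exchange of the kind seen in the simulations of [13].

For three solitons $\kappa_1=\kappa_2=17/16$. To leading order, the symmetric and asymmetric stretching modes have $\omega^2=17f_0/16$ and $\omega^2=51f_0/16$. The asymmetric frequency is thus higher by a factor that tends to $\sqrt3$. The opposite ordering was reported for strongly bound molecules in [14].

## 6. Conclusions

Two-soliton molecules of the quasi-1D dipolar GPE exist exactly when single solitons do, namely for $q+g\int R\,dx>0$, and they have no critical norm. In the weakly bound regime, the potential (21) and the binding energy (35)–(37) replace the trial-function estimates of [17] by asymptotically exact expressions with controlled errors. The construction extends to any number of solitons. The resulting molecules are linearly stable because the dipolar tail detunes their vibrations from the negative-energy exchange modes.

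Result 1 holds for all $q\le0$, $g>0$ and all norms. Results 2–4 require $\varepsilon$ to lie below a bound that depends on $n$ and has not been estimated. Nonlinear stability has been proved only for two solitons under odd perturbations, and it remains open for general perturbations. Quantum fluctuations, which Eq. (1) omits, will limit how closely an experiment can follow these laws toward the threshold.

## References

[1] A. Griesmaier, J. Werner, S. Hensler, J. Stuhler, T. Pfau, Phys. Rev. Lett. **94**, 160401 (2005).

[2] M. Lu, N. Q. Burdick, S. H. Youn, B. L. Lev, Phys. Rev. Lett. **107**, 190401 (2011).

[3] K. Aikawa et al., Phys. Rev. Lett. **108**, 210401 (2012).

[4] T. Lahaye, C. Menotti, L. Santos, M. Lewenstein, T. Pfau, Rep. Prog. Phys. **72**, 126401 (2009).

[5] S. Sinha, L. Santos, Phys. Rev. Lett. **99**, 140406 (2007).

[6] J. Cuevas, B. A. Malomed, P. G. Kevrekidis, D. J. Frantzeskakis, Phys. Rev. A **79**, 053608 (2009).

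[7] M. J. Edmonds, T. Bland, R. Doran, N. G. Parker, New J. Phys. **19**, 023019 (2017).

[8] M. Schubert, T. Bland, M. J. Mark, F. Ferlaino, S. Reimann, Soliton-to-droplet crossover in a dipolar Bose gas in one and two dimensions, arXiv:2601.22955.

[9] V. I. Karpman, V. V. Solov'ev, Physica D **3**, 487 (1981).

[10] J. P. Gordon, Opt. Lett. **8**, 596 (1983).

[11] V. S. Gerdjikov, D. J. Kaup, I. M. Uzunov, E. G. Evstatiev, Phys. Rev. Lett. **77**, 3943 (1996).

[12] B. Kh. Turmanov, B. B. Baizakov, B. A. Umarov, F. Kh. Abdullaev, Phys. Lett. A **379**, 1828 (2015).

[13] B. B. Baizakov, S. M. Al-Marzoug, H. Bahlouli, Phys. Rev. A **92**, 033605 (2015).

[14] M. Salerno, B. B. Baizakov, Normal mode oscillations of a nonlocal composite matter wave soliton, arXiv:1812.06290.

[15] L. Qin et al., Stable (2+1)-dimensional soliton and breather molecules in a cold Rydberg atomic gas, arXiv:2603.21955.

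[16] Z. Xu, Y. V. Kartashov, L. Torner, Opt. Lett. **30**, 3171 (2005).

[17] B. B. Baizakov, S. M. Al-Marzoug, U. Al Khawaja, H. Bahlouli, Weakly bound solitons and two-soliton molecules in dipolar Bose-Einstein condensates, arXiv:1812.09563.

[18] E. H. Lieb, M. Loss, *Analysis*, 2nd ed., American Mathematical Society, Providence, 2001.

[19] M. Ghimenti, J. Van Schaftingen, J. Funct. Anal. **271**, 107 (2016).

[20] T. Cazenave, P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).

[21] A. Floer, A. Weinstein, J. Funct. Anal. **69**, 397 (1986).

[22] X. Kang, J. Wei, Adv. Differential Equations **5**, 899 (2000).

[23] M. I. Weinstein, Commun. Pure Appl. Math. **39**, 51 (1986).

[24] T. Kapitula, R. Parker, B. Sandstede, A reformulated Krein matrix for star-even polynomial operators with applications, arXiv:1909.06411.

[25] R. Parker, A. Aceves, Multi-pulse solitary waves in a fourth-order nonlinear Schrödinger equation, arXiv:2009.01647.

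[26] T. Kapitula, P. G. Kevrekidis, B. Sandstede, Physica D **195**, 263 (2004).

[27] D. E. Pelinovsky, Proc. R. Soc. A **461**, 783 (2005).
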